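\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}_3}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qO}{\overline{\mathcal{O}}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\fie}{\Bbbk}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trid}{\triangleright}
\newcommand{\PSL}{\mathbf{PSL}(2,\Z)}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Many cubic relations: a short proof]{A short proof of the classification of Nichols algebras with many cubic relations}
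\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger, Lochmann and Vendramin classified the Nichols algebras of group
type with many cubic relations, assuming that the quotients of the Hurwitz
orbits of triples have no cycles of length greater than four. We give a short
proof of their theorem. Cubic relations are read as crossed homomorphisms of the
braid group on three strands and are counted by means of generators of genus
zero subgroups of the modular group. As in the original proof, the case of
braided racks is quoted from earlier work. No cellular automata, no bound on the
size of the rack and no computer search are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a finite-dimensional Yetter-Drinfeld module over a group $G$, with
braiding $c$. One would like to know when the Nichols algebra $\NA(V)$ is
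finite-dimensional. For absolutely irreducible $V$ with non-commuting support,
the known examples are few. The Hilbert series of those in
Table~\ref{tab:nichols} are products of polynomials $(n)_t$ and $(n)_{t^2}$,
where $(n)_t=1+t+\cdots+t^{n-1}$. Such a product is called \emph{$t$-integral of
depth two}.

Factorizations of this kind motivated the classification results of
\cite{GHV,HLV12,HLV15}. By \cite{HLV12}, they imply
\begin{equation}\label{eq:many}
 \dim\ker(1+c_{12}+c_{12}c_{23})\ge\tfrac13\big((\dim V)^3-\dim V\big),
\end{equation}
and $\NA(V)$ is said to have \emph{many cubic relations} if \eqref{eq:many}
holds. The natural goal is a list up to \emph{bg-equivalence}. Two
Yetter-Drinfeld modules $V,W$ over possibly different groups, and their Nichols
algebras, are bg-equivalent if there are a bijection
$\varphi:\supp V\to\supp W$ and a linear isomorphism $\psi:V\to W$ with
$\psi(V_x)=W_{\varphi(x)}$ and $\psi(xv)=\varphi(x)\psi(v)$ for $x\in\supp V$,
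$v\in V$.

Heckenberger, Lochmann and Vendramin obtained this list in \cite{HLV12} when the
rack $X=\supp V$ is braided. In \cite[Theorem~9.3]{HLV15} they extended it to
indecomposable racks for which the Hurwitz orbits in $X^3$, taken modulo the
center of the braid group $\BB$, have only $\sigma_1$-cycles of length at most
four. Two more Nichols algebras appear, over the affine racks with five elements.
The proof lists eighteen Schreier graphs and bounds the size of a plague, that
is, a percolating set of a cellular automaton, on each admissible covering. It
then shows $|X|\le33$, searches by computer through the indecomposable quandles
of size at most $35$, and ends with a calculation of kernels. Further estimates
for plagues can be found in \cite{R}.

We prove the same theorem, stated below as Theorem~\ref{thm:main}, in three steps.
First, the hypothesis on the quotients forces the cycles in $X^3$ itself to have
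length at most four. Second, an element of the kernel in \eqref{eq:many} is a
crossed homomorphism of $\BB$ vanishing at $\sigma_1$. On a Hurwitz orbit, the
number of independent ones is therefore controlled by generators of a stabilizer.
Modulo the center, the stabilizer is a genus zero subgroup of $\PSL$, and its
standard generators give a uniform bound. Only four small quotients need separate
attention. Third, a double count of triples in $X^3$ shows that a non-braided $X$
has five elements.

Like \cite{HLV15}, we take the braided case from \cite{HLV12} and two facts on
the racks with five elements from \cite{GHV}. They are stated in
Section~\ref{sec:main} and used only there. Apart from these we need only textbook
facts on the modular group. No result of \cite{HLV15} is assumed, but several
ideas are borrowed. Estimating the kernel orbit by orbit goes back to
\cite{HLV12}, as does the special attention to the orbits of size $1$ and $8$. The
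passage to $\PSL$ and Lemmas~\ref{lem:simple} and \ref{lem:links} come from
\cite[Section~4]{HLV15}. The link between quantum shuffles and the homology of
braid groups with sign-twisted coefficients is developed in general by Ellenberg,
Tran and Westerland \cite{ETW}; we use an elementary instance of it. We do not
reprove the bound on plagues of \cite{HLV15}, and we do not address the
conjectures made there.

Section~\ref{sec:racks} contains the first step. Section~\ref{sec:quot} describes
the quotients of Hurwitz orbits. The estimate for the kernel is stated in
Section~\ref{sec:crossed} and proved in Section~\ref{sec:proof}. The count is
carried out in Section~\ref{sec:many}, and the main theorem follows in
Section~\ref{sec:main}.

\section{Racks}\label{sec:racks}

Throughout, $\fie$ is any field and $V=\bigoplus_{x\in X}V_x$ is a
finite-dimensional absolutely irreducible Yetter-Drinfeld module over a group $G$,
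with support $X$. Thus $c(u\otimes w)=xw\otimes u$ for $u\in V_x$. The set $X$ is
a conjugacy class, and a rack under $x\trid y=xyx^{-1}$. All $V_x$ have the same
dimension $e$. By Schur's lemma $x$ acts on $V_x$ by a scalar $q$, which does not
depend on $x$. As in \cite[Section~8]{HLV15}, we assume that $d=|X|>1$ and that
$X$ is \emph{indecomposable}: the group $\Inn(X)$ generated by the permutations
$\varphi_x:y\mapsto x\trid y$ is transitive on $X$. We write $\Aff(p,\alpha)$ for
the rack $\mathbb{F}_p$ with $x\trid y=x+\alpha(y-x)$.

Let $\ell(x,y)$ be the length of the orbit of $(x,y)\in X^2$ under
$(x,y)\mapsto(x\trid y,x)$. This map preserves the product $xy$, and one finds by
induction that $\ell(x,y)$ is the least $m\ge1$ with $xyx\cdots=yxy\cdots$, where
both sides have $m$ factors. So $\ell$ is symmetric, $\ell(x,y)=1$ means $x=y$,
and $\ell(x,y)\le2$ means that $x$ and $y$ commute. Put
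\[
 X_m(y)=\{x\in X\mid\ell(x,y)=m\},\qquad k_m=|X_m(y)|.
\]
The number $k_m$ is independent of $y$. For $m\ge3$, $\varphi_y$ permutes $X_m(y)$
without fixed points, and so $k_m\ne1$. The rack is \emph{braided} if $k_m=0$ for
all $m\ge4$.

The group $\BB=\langle\sigma_1,\sigma_2\mid
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$ acts on $X^3$ by
\[
 \sigma_1(x,y,z)=(x\trid y,x,z),\qquad\sigma_2(x,y,z)=(x,y\trid z,y).
\]
Its orbits are the \emph{Hurwitz orbits}. The product $xyz$ is constant on each of
them. The \emph{type} of $(x,y,z)$ is the pair $(\ell(x,y),\ell(y,z))$; it records
the lengths of the $\sigma_1$-cycle and the $\sigma_2$-cycle through the triple.
Put
\[
 a=\sigma_1\sigma_2,\qquad b=\sigma_1\sigma_2\sigma_1,\qquad\Delta=a^3=b^2.
\]
Then $b\sigma_1=\sigma_2b$ and $b\sigma_2=\sigma_1b$. The central element $\Delta$
acts on $(x,y,z)$ as conjugation by $xyz$. The \emph{quotient} of a Hurwitz orbit
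$\cO$ is $\qO=\cO/\langle\Delta\rangle$. All fibers of $\cO\to\qO$ have the same
size $N$, which is the order of $\Delta$ on $\cO$. The $xy$-cycles of \cite{HLV15}
are the $\sigma_1$-cycles of $\qO$.

\begin{lem}\label{lem:four}
If no quotient of a Hurwitz orbit has a $\sigma_1$-cycle of length $\ge5$, then
$k_m=0$ for all $m\ge5$.
\end{lem}

\begin{proof}
Let $x,y\in X$. There are $1\le w\le4$ and $j\in\Z$ with
$\sigma_1^w(x,y,y)=\Delta^j(x,y,y)$. The third entries show that $(xy^2)^j$
commutes with $y$. It also commutes with $xy^2$, hence with $x$. So $\sigma_1^w$
fixes $(x,y,y)$, and $\ell(x,y)\le4$.
\end{proof}

\emph{From now on we assume that $k_m=0$ for $m\ge5$.} Since $X$ is indecomposable
and $d>1$, we have $k_3+k_4\ge2$.

\begin{lem}\label{lem:simple}
A $\sigma_1$-cycle and a $\sigma_2$-cycle in $X^3$ have at most one common point.
\end{lem}

\begin{proof}
Two common points have the same first entry, third entry and product.
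\end{proof}

\begin{lem}\label{lem:N}
Let $\ell(x,y)=4$. For the Hurwitz orbit of $(x,x,y)$, the number $N$ is the
length of the cycle of $\varphi_y$ through $x$.
\end{lem}

\begin{proof}
The element $\Delta^j$ fixes $(x,x,y)$ if and only if $x$ commutes with
$(x^2y)^j$, or equivalently with $(xyx)^j$. Now $xyx=(xy)^2y^{-1}$, and
$(xy)^2=(yx)^2$ commutes with $x$ and $y$. So the condition says that $x$ commutes
with $y^j$.
\end{proof}

\begin{lem}\label{lem:aff}
Assume that $k_3=0$. Then $k_4\ne2$. If $k_4=4$ and, for some $y$, the permutation
$\varphi_y$ is a $4$-cycle and no two distinct elements of $X_4(y)$ commute, then
$X$ is isomorphic to $\Aff(5,2)$ or $\Aff(5,3)$.
\end{lem}

\begin{proof}
If $k_4=2$, then all $\varphi_x$ are transpositions. They satisfy
$(\varphi_x\varphi_y)^2=(\varphi_y\varphi_x)^2$, so they commute. Being conjugate
in $\Inn(X)$, they are all equal. Hence they fix every point, which is absurd.

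In the second case, the five elements of $Y=\{y\}\cup X_4(y)$ are pairwise
non-commuting. Each of them fails to commute with only four elements of $X$, so it
commutes with $X\setminus Y$. Thus $Y$ is stable under $\Inn(X)$, and $X=Y$. The
stabilizer of $y$ in $\Inn(X)$ centralizes the $4$-cycle $\varphi_y$, so it equals
$\langle\varphi_y\rangle$. Therefore $\Inn(X)$ has order $20$ and a normal
subgroup of order $5$. Identify $X$ with $\mathbb{F}_5$ so that this subgroup
consists of the translations. Then $\varphi_0$ is multiplication by some
$\alpha\in\{2,3\}$, and conjugating by translations gives
$x\trid z=x+\alpha(z-x)$.
\end{proof}

\section{Quotients of Hurwitz orbits}\label{sec:quot}

Let $\cO$ be a Hurwitz orbit. The group $\BB/\langle\Delta\rangle\simeq\PSL$ acts
transitively on $\qO$, and we use the language of modular curves. A \emph{cusp} is
a $\sigma_1$-cycle $A$ of $\qO$, and its length $w_A$ is its \emph{width}. The
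$\sigma_1$-cycles of $\cO$ over $A$ are permuted transitively by
$\langle\Delta\rangle$. Their common length is $\ell_A=n_Aw_A\le4$ for some
divisor $n_A$ of $N$, and there are $N/n_A$ of them. We call $A$ \emph{regular} if
$n_A=1$. Cusps of width $3$ or $4$ are regular.

The \emph{elliptic points} of order $2$ and $3$ are the fixed points of $b$ and of
$a$ in $\qO$. Let $e_2$ and $e_3$ be their numbers. By the genus formula
\cite[Proposition~1.40]{S}, the left side of the next equation is $12-12g$, where
$g$ is the genus of the modular curve of a stabilizer. It is positive, so $g=0$
and
\begin{equation}\label{eq:euler}
 \sum_A(6-w_A)+3e_2+4e_3=12.
\end{equation}

Write $[\bar v]$ for the cusp containing $\bar v\in\qO$. The \emph{link} of
$A=[\bar v]$ is the cyclic word with letters $[b\sigma_1^i\bar v]$, where
$i\in\Z/w_A$. Its letters are the cusps \emph{adjacent} to $A$. Since $b$ maps
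$\sigma_2$-cycles to $\sigma_1$-cycles, each letter $B$ in the link of $A$
accounts for $N$ triples of type $(\ell_A,\ell_B)$. We read links periodically, so
that the link $(B)$ contains $BBB$. The following rules hold.
\begin{itemize}
\item[(L1)] $B$ occurs in the link of $A$ as often as $A$ occurs in the link of
$B$.
\item[(L2)] If the link of $A$ contains $B_1BB_2$, then the link of $B$ contains
$B_2AB_1$.
\item[(L3)] A non-empty set of cusps closed under adjacency contains all cusps.
\end{itemize}
Indeed, $b$ is an involution on $\qO$, and $\sigma_1$ and $b$ generate $\BB$. This
gives (L1) and (L3). For (L2), note that $b\sigma_1^{-1}=\sigma_1\sigma_2$ and
$b\sigma_1=\sigma_1^{-1}\sigma_2^{-1}$ in $\PSL$. So the three letters centered at
$\bar v$ are $[\sigma_2\bar v]$, $[b\bar v]$, $[\sigma_2^{-1}\bar v]$, while those
centered at $b\bar v$ are $[\sigma_2^{-1}\bar v]$, $[\bar v]$, $[\sigma_2\bar v]$.

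\begin{lem}\label{lem:links}\leavevmode
\begin{enumerate}
\item If $A$ and $B$ are adjacent, then $\gcd(n_A,n_B)=1$. In particular, a cusp
adjacent to itself is regular.
\item Each cusp contains at most one fixed point of $b$.
\item If some link has a repeated letter, then $N>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $v\in\cO$ over $A$ with $bv$ over $B$. The group $\Z/N$ acts freely on
$\cO$ through $\Delta$. The $\sigma_1$-cycle and the $\sigma_2$-cycle of $v$
contain the orbits of $v$ under the subgroups of order $n_A$ and $n_B$,
respectively. By Lemma~\ref{lem:simple} these subgroups intersect trivially.

(2) Let $v'=\sigma_1^iv$, $bv=\Delta^jv$ and $bv'=\Delta^{j'}v'$. From
$b^2=\Delta$ we get $2j\equiv1\equiv2j'$, and hence $j\equiv j'$, modulo $N$. Then
$v'=\Delta^{-j}b\sigma_1^iv=\sigma_2^iv$, so $v'=v$ by Lemma~\ref{lem:simple}.

(3) If $N=1$, a repeated letter gives two points on a common $\sigma_1$-cycle and
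a common $\sigma_2$-cycle of $\cO$.
\end{proof}

A triple is \emph{split} if one of its entries is central in the subgroup
generated by all three. This property is invariant under $\BB$, so we may speak of
split orbits. A triple of type $(i,j)$ is split if $i,j\le2$, and it is not split
if $i,j\ge3$ or $i=1$, $j\ge3$.

\begin{pro}\label{pro:shapes}
If $\cO$ is not split, then $\qO$ has one of the following five shapes.
\begin{center}
\begin{tabular}{c|l|l|l|c}
Shape & Cusps & Widths & Link of $B$ & $(e_2,e_3)$\\\hline
\textup{I} & $A,B$ & $1,3$ & $(BAB)$ & $(0,1)$\\
\textup{II} & $A,B,C$ & $1,4,1$ & $(BABC)$ & $(0,0)$\\
\textup{III} & $A,B,B'$ & $2,4,3$ & $(B'AB'B)$ & $(1,0)$\\
\textup{IV} & $A,B,B',C$ & $2,4,4,2$ & $(B'AB'C)$ & $(0,0)$
\end{tabular}
\end{center}
In these four shapes $N>1$. In shape \textup{V}, all widths are $3$ or $4$,
$e_2+e_3\le2$, and the link of a cusp of width $4$ has at most two letters of
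width $3$.
\end{pro}

\begin{proof}
There is no triple of type $(i,j)$ with $i,j\le2$. Hence, by
Lemma~\ref{lem:links}(1), a cusp adjacent to itself has width at least $3$.
Whenever we have found all cusps by (L3), we read off $e_2$ and $e_3$ from
\eqref{eq:euler}. The claim $N>1$ will follow from Lemma~\ref{lem:links}(3).

\textbf{Case 1.} Some cusp $A$ has width $1$. Let $(B)$ be its link. By (L2) the
link of $B$ contains $BAB$, so $w_B\ge3$. If $w_B=3$, we have shape I. Otherwise
the link of $B$ is $(BABC)$, with $C\ne A$ by (L1). If $C=B$, then $3e_2+4e_3=5$,
which is impossible. So $B$ occurs just once in the link of $C$, and this link
contains $BBB$ by (L2). Thus $w_C=1$, and we have shape II.

\textbf{Case 2.} The smallest width is $2$. Let $A$ have link $(BB')$. Then
$A\notin\{B,B'\}$. By (L2), the link of $B$ contains $B'AB'$ and the link of $B'$
contains $BAB$.

If $B=B'$, then $w_B\ge3$ and $A$ occurs twice in the link of $B$, which must be
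$(BABA)$. This gives $e_2=2$. A cusp containing a fixed point of $b$ is adjacent
to itself, so both fixed points lie in $B$, against Lemma~\ref{lem:links}(2).
Hence $A,B,B'$ are distinct and pairwise adjacent.

If $w_B=2$, then $B$ occurs once in the link of $B'$, and so $w_{B'}=2$. By
Lemma~\ref{lem:links}(1) two of the three cusps are then regular, which gives a
triple of type $(2,2)$. So $w_B\ge3$, and likewise $w_{B'}\ge3$. If both are $3$,
then $3e_2+4e_3=2$, which is impossible. Thus we may assume that $B$ has link
$(B'AB'C)$, where $C\ne A$ by (L1). By (L2) the link of $B'$ contains $CBA$.

If $w_{B'}=3$, then $C=B$ and we have shape III. Otherwise $B'$ has link $(BABC)$,
and (L1) for $B$ and $B'$ shows that $C\notin\{B,B'\}$. The link of $C$ contains
$B'BB'$, and $B'$ occurs in it only once. So $w_C=2$, and we have shape IV.

\textbf{Case 3.} All widths are $3$ or $4$. If $e_2+e_3\ge3$, then
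\eqref{eq:euler} forces a single cusp and $e_2\ge2$, against
Lemma~\ref{lem:links}(2). Suppose that a cusp $C$ has link $(B_1B_2B_3B_4)$, where
$B_1,B_2,B_3$ have width $3$. By (L2), their links are $(B_2CB_4)$, $(B_3CB_1)$
and $(B_4CB_2)$, respectively. The second of these contains $B_1B_3C$, so the
third contains $CB_2B_1$. Hence $B_4=B_1$. Now $B_1$ occurs at least twice in the
link of $C$, while $C$ occurs once in the link of $B_1$. This contradicts (L1).
\end{proof}

\begin{rem}
Shapes I--IV correspond to the graphs $\Sigma_{4A}$, $\Sigma_{6A}$, $\Sigma_{9A}$
and $\Sigma_{12B}$ of \cite{HLV15}.
\end{rem}

\section{Crossed homomorphisms on Hurwitz orbits}\label{sec:crossed}

Let $\BB$ act on $M=V^{\otimes3}$ by $\sigma_1=-c_{12}$ and $\sigma_2=-c_{23}$.
The operator in \eqref{eq:many} is then
\[
 T=1-\sigma_1+\sigma_1\sigma_2.
\]
For $v=(x,y,z)$ put $M_v=V_x\otimes V_y\otimes V_z$, so that $gM_v=M_{gv}$ for
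$g\in\BB$. For a Hurwitz orbit $\cO$ let $M_\cO=\bigoplus_{v\in\cO}M_v$ and
$K_\cO=M_\cO\cap\ker T$. The \emph{defect} of $\cO$ is
\[
 \delta(\cO)=\frac{|\cO|}{3}-\frac{\dim K_\cO}{e^3}.
\]
Put $\eta=(e-1)/(2e)$, and define $\theta$ by
$\dim\ker(1+c)|_{V_x\otimes V_x}=(1-\theta)e^2$. The following estimate is proved
in Section~\ref{sec:proof}.

\begin{thm}\label{thm:defect}
Let $\cO$ be a Hurwitz orbit with $|\cO|>1$.
\begin{enumerate}
\item If $\cO$ contains a triple of type $(1,3)$, then it contains exactly two, it
has no cycle of length $4$, and $\delta(\cO)\ge\theta+\eta-\frac13$.
\item If $\cO$ contains a triple of type $(1,4)$, then it contains exactly $N$,
where $2\le N\le4$, and $\delta(\cO)\ge(N-1)\theta$. The lengths of its cycles are
$1$, $4$ and $N$. If $N=3$, it contains $N$ triples of type $(4,3)$. Otherwise it
contains none of type $(4,3)$ and $N^2$ of type $(4,4)$.
\item In all other cases, $\delta(\cO)$ is at least one sixth of the number of
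triples of type $(4,3)$ in $\cO$. Moreover, $\delta(\cO)>0$ if $\cO$ contains a
triple of type $(4,4)$.
\end{enumerate}
\end{thm}

We speak accordingly of orbits of the first, second and third \emph{kind}. The
rest of this section provides the tools for the proof.

For a $\sigma_1$-cycle $S$ in $X^3$, let $d_S\le e^3$ be the dimension of the
fixed space of $\sigma_1^{|S|}$ on $M_v$, where $v\in S$. If $|S|=1$, then
$d_S=(1-\theta)e^3$.

\begin{lem}\label{lem:odd}
If $|S|\in\{1,3\}$, then $d_S\le(1-\eta)e^3$. In particular, $\theta\ge\eta$. If
$q\ne-1$, then $\theta\ge\frac12$. If $e=1$, then $\theta=0$ for $q=-1$ and
$\theta=1$ otherwise.
\end{lem}

\begin{proof}
Let $(x,y,z)\in S$. As $|S|$ is odd, $(-c)^{|S|}$ acts on $V_x\otimes V_y$ by
$u\otimes w\mapsto\alpha w\otimes\beta u$ for some isomorphisms $\alpha,\beta$.
After identifying $V_y$ with $V_x$ by $\alpha$, it is
$u\otimes w\mapsto w\otimes\gamma u$ with $\gamma$ invertible. Extend scalars,
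choose a basis $u_1,\dots,u_e$ in which $\gamma$ is triangular, and filter
$V_x\otimes V_x$ by giving $u_i\otimes u_j$ the degree $i+j$. The associated graded
operator sends $u_i\otimes u_j$ to a non-zero multiple of $u_j\otimes u_i$. So the
fixed space has dimension at most $e(e+1)/2=(1-\eta)e^2$. The remaining claims hold
because $c$ is $q$ times the flip on $V_x\otimes V_x$.
\end{proof}

Fix $v\in\cO$, with image $\bar v\in\qO$. Let $\Gamma\subseteq\BB$ be the
stabilizer of $v$. The stabilizer of $\bar v$ is
$\tG=\Gamma\langle\Delta\rangle$, and $\tG/\Gamma$ is cyclic of order $N$,
generated by $\Delta$. Thus
\begin{equation}\label{eq:gen}
 \Gamma'\subseteq\Gamma,\quad\Delta^N\in\Gamma',\quad
 \Gamma'\langle\Delta\rangle=\tG\quad\Longrightarrow\quad\Gamma'=\Gamma
\end{equation}
for any subgroup $\Gamma'$. If $g\in\BB$ and $A=[g\bar v]$, we call
$g^{-1}\sigma_1^{w_A}g\in\tG$ a \emph{parabolic element at $A$}. Its order in
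$\tG/\Gamma$ is $n_A$. Its $n_A$-th power $g^{-1}\sigma_1^{\ell_A}g\in\Gamma$ is
called a \emph{meridian at $A$}. Let $\kappa=\sum_AN/n_A$ be the number of
$\sigma_1$-cycles in $\cO$.

\begin{lem}\label{lem:key}
Let $J$ be a non-empty set of $\sigma_1$-cycles of $\cO$. For each $S\in J$ let
$p_S$ be a meridian at the cusp below $S$. If the $p_S$ and $r$ further elements
generate $\Gamma$, then
\[
 \dim K_\cO\le(|J|-1+r)e^3+\sum_{S\notin J}d_S\le(\kappa-1+r)e^3,
\]
where the sum is over the other $\sigma_1$-cycles of $\cO$.
\end{lem}

\begin{proof}
For each $\sigma_1$-cycle $S$ of $\cO$ choose $g_S\in\BB$ with $g_Sv\in S$. Since
$\Delta$ is central and permutes the cycles over a cusp transitively, we can
arrange that $p_S=g_S^{-1}\sigma_1^{|S|}g_S$ for $S\in J$. For $S\notin J$ define
$p_S$ by this formula. After changing the base point $v$, we may assume that
$g_{S_0}=1$ for one $S_0\in J$.

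Let $w\in K_\cO$. There is a crossed homomorphism $f:\BB\to M_\cO$, that is, a map
with $f(hg)=f(h)+hf(g)$, such that $f(\sigma_1)=0$ and
$f(\sigma_2)=\sigma_1^{-1}w$. Indeed, these values respect the braid relation, as
\[
 f(\sigma_2\sigma_1\sigma_2)-f(\sigma_1\sigma_2\sigma_1)
 =\sigma_1^{-1}w+\sigma_2w-w=\sigma_1^{-1}Tw=0.
\]
Let $\pi:M_\cO\to M_v$ be the projection, and put $F(g)=\pi(g^{-1}f(g))$. Then $F$
depends linearly on $w$, and $F(hg)=\pi(g^{-1}h^{-1}f(h))+F(g)$. If $F=0$, this
shows that all components of $h^{-1}f(h)$ vanish, so $w=0$. The same formula gives
\begin{equation}\label{eq:F}
 F(\sigma_1g)=F(g),\qquad F(g\gamma)=\gamma^{-1}F(g)+F(\gamma)
 \qquad(g\in\BB,\ \gamma\in\Gamma).
\end{equation}
As $g_Sp_S=\sigma_1^{|S|}g_S$, we obtain $F(p_S)=(1-p_S^{-1})F(g_S)$.

We have $F(g_{S_0})=0$. Require $F$ to vanish at the other $g_S$ with $S\in J$ and
at the $r$ further generators. These are at most $(|J|-1+r)e^3$ linear conditions
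on $w$, and they force $F|_\Gamma=0$. For $S\notin J$, the vector $F(g_S)$ then
lies in the fixed space of $p_S$ on $M_v$, which has dimension $d_S$. If these
vectors vanish too, then $F=0$ by \eqref{eq:F}, because
$\BB=\bigcup_S\langle\sigma_1\rangle g_S\Gamma$.
\end{proof}

Since the genus is zero, $\tG/\langle\Delta\rangle$ is the orbifold fundamental
group of a sphere with a puncture for each cusp and a cone point for each elliptic
point. It is generated by equally oriented loops around these points, with product
$1$. Lifting them, we obtain the \emph{standard generators}: a parabolic element at
each cusp, and a conjugate of $b$ or $a^{\pm1}$ for each elliptic point. Together
with $\Delta$ they generate $\tG$, and their product, in a suitable cyclic order,
lies in $\langle\Delta\rangle$. By \eqref{eq:euler} there are at least three of
them.

\begin{pro}\label{pro:gens}\leavevmode
\begin{enumerate}
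\item If the elliptic points and the irregular cusps are at most two in total,
then $\dim K_\cO\le\kappa e^3$.
\item Assume that $e_2+e_3\le1$ and that all cusps other than $A$ are regular. Let
$\nu$ be the order of the elliptic point, or $\nu=1$ if there is none. Then
$\rho=\nu|\qO|/6$ is an integer,
\[
 \gcd(N,\nu)=1\quad\text{and}\quad N=n_A\gcd(N,\rho).
\]
If $\rho$ divides $N$, then $\Gamma$ is generated by one meridian at $A$ and $n_A$
meridians at each other cusp, and $\dim K_\cO\le(\kappa-1)e^3$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Choose two standard generators $\gamma,\gamma'$ such that all the others are
meridians. These meridians and $\Lambda=\langle\gamma,\Delta\rangle$ generate
$\tG$. Since $\Lambda=(\Lambda\cap\Gamma)\langle\Delta\rangle$, the meridians and
$\Lambda\cap\Gamma$ generate $\Gamma$ by \eqref{eq:gen}. If $\gamma$ is elliptic,
then $\Lambda$ is cyclic, and so is $\Lambda\cap\Gamma$. If $\gamma$ is parabolic
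at $A$, then $\Lambda/\langle\gamma\rangle$ is cyclic, so $\Lambda\cap\Gamma$ is
generated by the meridian $\gamma^{n_A}$ and one more element. In both cases
Lemma~\ref{lem:key} applies with $r=1$.

(2) Place the elliptic generator last, if there is one, and let $h$ be the product
of the parabolic generators. Then $h^\nu\in\langle\Delta\rangle$. The exponent sums
of $h$ and $\Delta$ in $\sigma_1,\sigma_2$ are $|\qO|$ and $6$, so
$h^\nu=\Delta^\rho$.

Let $p$ be the generator at $A$ and $n=n_A$. Let $\Gamma'\subseteq\Gamma$ be
generated by the meridians $p^n$ and $p^jp'p^{-j}$, where $0\le j<n$ and $p'$ runs
over the other parabolic generators. The elements $p$, $p'$ and $\Delta$ generate
$\tG$ and normalize $\Gamma'$. The group $\tG/\Gamma'$ is generated by the
commuting elements $p$ and $\Delta$, which satisfy $p^n=1$ and
$p^\nu=\Delta^\rho$. So its order is at most $n\rho$.

In the cyclic group $\tG/\Gamma$, the generator $\Delta$ is a $\nu$-th power. Hence
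$\gcd(N,\nu)=1$, and the order $n$ of $p$ equals the order $N/\gcd(N,\rho)$ of
$p^\nu=\Delta^\rho$. If $\rho$ divides $N$, then $N=n\rho$, and so
$\Gamma'=\Gamma$. There are $N\ge n$ cycles over each regular cusp, so
Lemma~\ref{lem:key} applies with $r=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:defect}}\label{sec:proof}

\subsection{Split orbits}
Put $\varepsilon=1$ if $1+q+q^2=0$, and $\varepsilon=0$ otherwise.

\begin{lem}\label{lem:split}
Let $\cO$ be split. If $|\cO|>1$, then $\delta(\cO)\ge0$. If $|\cO|=1$, then
$\dim K_\cO\le(e^3-e)/3+\varepsilon e$.
\end{lem}

\begin{proof}
Consider a $\BB$-module $L=L_1\oplus L_2\oplus L_3$ whose summands are permuted by
$\sigma_1$ and $\sigma_2$ as by $(1\,2)$ and $(2\,3)$. Suppose that
$T(w_2+w_3)=0$ with $w_i\in L_i$. The component in $L_2$ gives $w_2=0$, and then
the component in $L_1$ gives $w_3=0$. So $\dim\ker T|_L\le\dim L_1=\frac13\dim L$.

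If $|\cO|>1$, then some $z\in X$ occurs exactly once in a triple of $\cO$ and
commutes with the other entries. The same $z$ then has this property in every
triple of $\cO$, and its position defines such a decomposition of $M_\cO$.

If $\cO=\{(x,x,x)\}$, choose a basis $u_1,\dots,u_e$ of $V_x$. On
$u_i\otimes u_i\otimes u_i$ the operator $T$ acts as $1+q+q^2$. The other $e^3-e$
basis tensors span a submodule, which we decompose according to the position of
the smallest non-repeated index.
\end{proof}

Split orbits contain no triples of type $(1,3)$, $(1,4)$, $(4,3)$ or $(4,4)$, so
the theorem holds for them. For the other orbits we go through the shapes of
Proposition~\ref{pro:shapes}. Such an orbit is of the first or second kind exactly
when it has a regular cusp of width $1$.

\subsection{Shape I}
Proposition~\ref{pro:gens}(2) applies with $\nu=3$ and $\rho=2$. Put $n=n_A$. As
$3\nmid N$, we have $n\in\{1,2,4\}$. If $N$ were odd, then $N=n=1$, which is
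excluded. So $N=2n$, $|\cO|=8n$, $\kappa=2n+2$, and
\[
 \delta(\cO)\ge\frac{8n}{3}-(2n+1)=\frac{2n-3}{3}.
\]
For $n=2$ this is positive, and there is no triple of type $(4,3)$. For $n=4$
there are $8$ such triples, and $\frac53>\frac86$. Thus (3) holds in both cases.

For $n=1$ there are two cycles of length $1$ and two of length $3$. The group
$\Gamma$ is generated by one meridian at each cusp. Lemmas~\ref{lem:key} and
\ref{lem:odd} give $\dim K_\cO\le e^3+(1-\theta)e^3+(1-\eta)e^3$, which proves (1).

\subsection{Shape II}
Here $|\cO|=6N$. The standard generators $p_A,p_B,p_C$ have total exponent sum $6$,
so their product, in some order, is $\Delta$. As $p_B\in\Gamma$, we have
$p_Ap_C=\Delta$ in $\tG/\Gamma$.

Assume first that $A$ or $C$ is regular, say $A$. Then $\ell_C=n_C=N$, so
$2\le N\le4$. The meridians $p_A$, $p_B$ and $p_C^N$ generate a group containing
$\Delta^N$, and this group is $\Gamma$ by \eqref{eq:gen}. There remain $N-1$ cycles
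of length $1$ and $N-1$ cycles of length $4$. By Lemma~\ref{lem:key},
\[
 \dim K_\cO\le\big(2+(N-1)(1-\theta)+(N-1)\big)e^3=\big(2N-(N-1)\theta\big)e^3.
\]
The links $(B)$, $(BABC)$, $(B)$ of $A,B,C$ show that $\cO$ has $N$ triples of each
of the types $(1,4)$, $(4,1)$, $(4,N)$, $(N,4)$, and $2N$ further triples of type
$(4,4)$. This proves (2).

Assume now that $n_A,n_C\ge2$. Proposition~\ref{pro:gens}(1) gives
\[
 \delta(\cO)\ge2N-\kappa
 =N\Big(\frac12-\frac1{n_A}\Big)+N\Big(\frac12-\frac1{n_C}\Big).
\]
Each of $n_A,n_C$ that equals $3$ contributes $N/6$ to this bound and $N$ triples
of type $(4,3)$. There are no other such triples. The bound is positive unless
$n_A=n_C=2$. In that case $\Delta=p_Ap_C=1$ in the cyclic group $\tG/\Gamma$,
against $N>1$. Thus (3) holds.

\subsection{Shape III}
Proposition~\ref{pro:gens}(2) applies with $\nu=2$ and $\rho=3$. As $N$ is odd and
$n_A\le2$, we have $n_A=1$, and then $N=3$. So $|\cO|=27$, $\kappa=9$ and
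$\delta(\cO)\ge1$. There are $2N=6$ triples of type $(4,3)$, and (3) holds.

\subsection{Shape IV}
There is no triple of type $(4,3)$, so we only need $\delta(\cO)>0$. We have
$|\cO|=12N$. If $A$ or $C$ is irregular, then $\kappa<4N$, and
Proposition~\ref{pro:gens}(1) suffices. Otherwise
Proposition~\ref{pro:gens}(2) applies with $\rho=2$. It gives $N=2$ and
$\dim K_\cO\le7e^3$, so $\delta(\cO)\ge1$.

\subsection{Shape V}
All cusps are regular, so Proposition~\ref{pro:gens}(1) applies. If $P$ triples of
$\cO$ lie on $\sigma_1$-cycles of length $4$, then
$\delta(\cO)\ge|\cO|/3-\kappa=P/12$. By Proposition~\ref{pro:shapes}, at most $P/2$
triples have type $(4,3)$. So (3) holds, and Theorem~\ref{thm:defect} is proved.
\qed

\section{Nichols algebras with many cubic relations}\label{sec:many}

In this section we assume that $\NA(V)$ has many cubic relations. Let $dD$ be the
sum of the defects of the orbits of the third kind, so that $D\ge0$. Recall that
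$X^3$ contains $dk_ik_j$ triples of type $(i,j)$, where $k_1=1$.

\begin{lem}\label{lem:ineq}
We have $e=1$ and
\begin{equation}\label{eq:D}
 D\le\frac{k_3}{6}-\theta\Big(\frac{k_4}{2}-1\Big).
\end{equation}
\end{lem}

\begin{proof}
There are $d$ orbits of size one. By Lemma~\ref{lem:split},
\[
 \dim\ker T\le\frac{(de)^3-de}{3}+d\varepsilon e-e^3\sum_{|\cO|>1}\delta(\cO).
\]
By Theorem~\ref{thm:defect} there are $dk_3/2$ orbits of the first kind. An orbit
of the second kind has defect at least $\theta/2$ for each of its triples of type
$(1,4)$. So \eqref{eq:many} implies
\begin{equation}\label{eq:master}
 \frac{k_3}{2}\Big(\theta+\eta-\frac13\Big)+\frac{k_4}{2}\,\theta+D
 \le\frac{\varepsilon}{e^2}.
\end{equation}
Note that $\varepsilon=1$ implies $q\ne-1$.

Suppose that $e\ge2$. Then $\theta\ge\eta\ge\frac14$ by Lemma~\ref{lem:odd}, so the
left side of \eqref{eq:master} is positive, and $\varepsilon=1$. Hence
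$\theta\ge\frac12$. The left side is then at least
$\frac5{24}(k_3+k_4)>\frac14$, a contradiction.

Thus $e=1$. Then $\eta=0$ and $\varepsilon\le\theta$, and \eqref{eq:D} follows from
\eqref{eq:master}.
\end{proof}

\begin{pro}\label{pro:nonbraided}
If $X$ is not braided, then it is isomorphic to $\Aff(5,2)$ or $\Aff(5,3)$, and
$q=-1$.
\end{pro}

\begin{proof}
We have $k_4\ge2$, so $D\le k_3/6$ by \eqref{eq:D}. For $\ell(x,y)=4$, let $N(x,y)$
be the length of the cycle of $\varphi_y$ through $x$. It is at most $k_4$. By
Lemma~\ref{lem:N}, it is the number $N$ of the orbit of $(x,x,y)$.

We first count triples of type $(4,3)$. Let $m$ be the number of $x\in X_4(y)$ with
$N(x,y)=3$. Then $m\le k_4$ and $3\mid m$. By Theorem~\ref{thm:defect}, exactly $dm$
of the $dk_3k_4$ triples of type $(4,3)$ lie in orbits of the first two kinds. So
$D\ge(k_3k_4-m)/6$, and
\[
 k_3(k_4-1)\le m\le k_4.
\]
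If $k_3\ge2$, this forces $m=k_4=2$, against $3\mid m$. Hence $k_3=0$ and $D=0$.

Next we count triples of type $(4,4)$. Since $D=0$, they all lie in orbits of the
second kind. Such an orbit has $N\in\{2,4\}$, because $k_3=0$. It contains $N^2$
triples of type $(4,4)$ and $N$ triples $(x,x,y)$. Therefore
\[
 dk_4^2=\sum_{\ell(x,y)=4}N(x,y).
\]
The sum has $dk_4$ terms, each at most $k_4$. So $N(x,y)=k_4\in\{2,4\}$ for all of
them. By Lemma~\ref{lem:aff} we get $k_4=4$, and each $\varphi_y$ is a $4$-cycle.

Let $x,z\in X_4(y)$. The triple $(x,y,z)$ has type $(4,4)$, so its orbit has only
cycles of length $1$ and $4$. This orbit contains $(x\trid y,x,z)$, and hence
$\ell(x,z)\ne2$. Now Lemma~\ref{lem:aff} identifies $X$. Finally, \eqref{eq:D}
gives $\theta=0$, that is, $q=-1$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
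Rack & Dimension & Hilbert series & Remark\\\hline
$(12)^{\Sym_3}$ & $12$ & $(2)_t^2(3)_t$ & \\
$(12)^{\Sym_3}$ & $432$ & $(3)_t(4)_t(6)_t(6)_{t^2}$ & $\operatorname{char}\fie=2$\\
$(123)^{\Alt_4}$ & $36$ & $(2)_t^2(3)_t^2$ & $\operatorname{char}\fie=2$\\
$(123)^{\Alt_4}$ & $72$ & $(2)_t^2(3)_t(6)_t$ & $\operatorname{char}\fie\ne2$\\
$(123)^{\Alt_4}$ & $5184$ & $(6)_t^4(2)_{t^2}^2$ & \\
$(12)^{\Sym_4}$ & $576$ & $(2)_t^2(3)_t^2(4)_t^2$ & two cocycles\\
$(1234)^{\Sym_4}$ & $576$ & $(2)_t^2(3)_t^2(4)_t^2$ & \\
$\Aff(7,3)$, $\Aff(7,5)$ & $326592$ & $(6)_t^6(7)_t$ & \\
$(12)^{\Sym_5}$ & $8294400$ & $(4)_t^4(5)_t^2(6)_t^4$ & two cocycles\\\hline
$\Aff(5,2)$, $\Aff(5,3)$ & $1280$ & $(4)_t^4(5)_t$ & cocycle $-1$\\\hline
\end{tabular}
\medskip
\caption{The Nichols algebras of Theorem~\ref{thm:main}. The cocycles for the
braided racks, above the last row, are given in \cite[Appendix~A]{HLV12}.}
\label{tab:nichols}
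\end{table}

We now state the two results that we quote. Recall that the enveloping group $G_X$
is generated by $X$ subject to the relations $xy=(x\trid y)x$.

\begin{thm}[{\cite[Theorem~11]{HLV12}}]\label{thm:braided}
Let $H$ be a non-abelian group generated by a conjugacy class which is a finite
braided rack. Let $W$ be a finite-dimensional absolutely irreducible
Yetter-Drinfeld module over $H$ supported on this class. If $\NA(W)$ has many cubic
relations, then it is bg-equivalent to one of the Nichols algebras above the last
row of Table~\ref{tab:nichols}, and it has the Hilbert series shown there.
\end{thm}

\begin{pro}[{\cite[Lemma~5.4 and Proposition~5.15]{GHV}}]\label{pro:GHV}
Let $X$ be $\Aff(5,2)$ or $\Aff(5,3)$, and let $x\in X$. The centralizer of $x$ in
$G_X$ is $\langle x\rangle$. The Yetter-Drinfeld module over $G_X$ induced from the
character $x\mapsto-1$ has a Nichols algebra with Hilbert series $(4)_t^4(5)_t$.
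\end{pro}

\begin{thm}[{\cite[Theorem~9.3]{HLV15}}]\label{thm:main}
Let $V$ be a finite-dimensional absolutely irreducible Yetter-Drinfeld module over
a group $G$, whose support $X$ is an indecomposable rack with more than one
element. Suppose that $\NA(V)$ has many cubic relations, and that all
$\sigma_1$-cycles in all quotients of Hurwitz orbits in $X^3$ have length at most
$4$. Then the following hold.
\begin{enumerate}
\item Up to isomorphism, $X$ is one of
\begin{gather*}
 (12)^{\Sym_3},\quad(12)^{\Sym_4},\quad(12)^{\Sym_5},\quad
 (1234)^{\Sym_4},\quad(123)^{\Alt_4},\\
 \Aff(5,2),\quad\Aff(5,3),\quad\Aff(7,3),\quad\Aff(7,5).
\end{gather*}
\item Up to bg-equivalence, $\NA(V)$ appears in Table~\ref{tab:nichols}.
\item $\NA(V)$ has a Hilbert series which is $t$-integral of depth two.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:four}, the results of the previous sections apply. In particular
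$e=1$, by Lemma~\ref{lem:ineq}. Let $H$ be the subgroup of $G$ generated by $X$.
Since $X$ is indecomposable and $d>1$, it is a conjugacy class of $H$, and $H$ is
non-abelian. Since $e=1$, the module $V$ remains absolutely irreducible over $H$.
If $X$ is braided, all claims follow from Theorem~\ref{thm:braided}.

Otherwise $X$ is isomorphic to $\Aff(5,2)$ or $\Aff(5,3)$ and $q=-1$, by
Proposition~\ref{pro:nonbraided}. The map $G_X\to H$ makes $V$ a Yetter-Drinfeld
module over $G_X$, without changing its bg-equivalence class. As such, $V$ is
induced from the character by which the centralizer of $x\in X$ acts on $V_x$. By
Proposition~\ref{pro:GHV} this character is determined by $q=-1$. So $V$ is given
by the constant cocycle $-1$, and $\NA(V)$ has Hilbert series $(4)_t^4(5)_t$.
\end{proof}

\end{document}
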